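# Seminormal forms for cellular algebras from a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mathas's theorems on cellular algebras with separating Jucys–Murphy elements: the seminormal basis, the Gram determinant formula, and the cellular basis for the block decomposition. The key observation is that a lowest term of any element commuting with the Jucys–Murphy elements must be diagonal. A dimension count then identifies the Jucys–Murphy subalgebra with the algebra of functions on the set of tableaux, so identities in it can be checked pointwise. No structure theorem for cellular algebras is used.

## 1. Definitions and statements

### Cellular algebras

Let $A$ be a unital algebra over a commutative ring $R$. Let $\Lambda$ be a finite poset, and let $T(\lambda)$ be a nonempty finite poset for each $\lambda\in\Lambda$. Elements of $T(\lambda)$ have *shape* $\lambda$. Order $T=\bigsqcup_\lambda T(\lambda)$ by writing $s\rhd t$ if $s$ is above $t$ in some $T(\lambda)$, or if $s$ has strictly greater shape than $t$. A *pair* $(s,t)$ always consists of two elements of the same shape, and pairs are ordered componentwise.

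Given a basis $\{a_{st}\}$ of $A$ indexed by pairs, let $A^{>\lambda}$ be the span of the basis elements of shape greater than $\lambda$. In a formula whose indices have shape $\lambda$, the sign $\equiv$ means congruence modulo $A^{>\lambda}$. The basis is *cellular* [GL] if:

- **(C1)** the linear map $*:a_{st}\mapsto a_{ts}$ is an anti-automorphism;
- **(C2)** $a_{st}x\equiv\sum_v r_{tv}(x)\,a_{sv}$ for all $x\in A$, with $r_{tv}(x)\in R$ independent of $s$.

The *cell module* $C(\lambda)$ has basis $\{a_t:t\in T(\lambda)\}$ and action $a_tx=\sum_v r_{tv}(x)a_v$. By (C2) and its image under $*$, each $A^{>\lambda}$ is an ideal, and
$$a_{st}a_{uv}\equiv\langle a_t,a_u\rangle\, a_{sv}$$
for a scalar $\langle a_t,a_u\rangle$ independent of $s$ and $v$. This defines a bilinear form on $C(\lambda)$. Its *Gram determinant* is $G(\lambda)=\det(\langle a_t,a_u\rangle)$.

Extend $[a_s,a_t]=a_{st}$ to a bilinear map $C(\lambda)\times C(\lambda)\to A$. The definitions then read
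$$x^*[\xi,\eta]\,y\equiv[\xi x,\eta y],\qquad [\xi,\eta]\,[\xi',\eta']\equiv\langle\eta,\xi'\rangle\,[\xi,\eta']. \tag{1}$$

### Jucys–Murphy elements

*JM-elements* [M, Definition 2.4] are commuting, $*$-invariant elements $L_1,\dots,L_M$ of $A$ that act triangularly on every cell module:
$$a_tL_i\in c_t(i)\,a_t+\sum_{v\rhd t}Ra_v .$$
Let $\mathcal L$ be the unital subalgebra they generate. They are *separating* if the *contents* $c_t=(c_t(1),\dots,c_t(M))$, for $t\in T$, are pairwise distinct.

This is the condition used in the proofs in [M]. The wording of [M, Definition 2.8] is weaker and is not sufficient for the theorems. Section 6 treats that weaker hypothesis as well.

Suppose that $R$ is a domain with fraction field $K$. Subscripts denote extension of scalars. Put $\mathcal C(i)=\{c_t(i):t\in T\}$, and define, over $K$,
$$F_t=\prod_{i=1}^M\ \prod_{\substack{c\in\mathcal C(i)\\ c\ne c_t(i)}}\frac{L_i-c}{c_t(i)-c},\qquad f_{st}=F_sa_{st}F_t,\qquad f_t=a_tF_t,\qquad \gamma_t=\langle f_t,f_t\rangle .$$

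**Theorem A** (Mathas [M, Theorems 3.7, 3.12, 3.16 and their corollaries]). *Let $R$ be a domain and let the JM-elements be separating.*

1. *The $F_t$ are pairwise orthogonal idempotents with sum $1$, and $L_i=\sum_tc_t(i)F_t$. The algebra $\mathcal L_K$ is a maximal commutative subalgebra of $A_K$.*
2. *The $f_{st}$ form a cellular basis of $A_K$, and*
$$f_{st}f_{uv}=\begin{cases}\gamma_tf_{sv}&\text{if }t=u,\\0&\text{otherwise.}\end{cases}$$
3. *The $f_t$ with $t\in T(\lambda)$ form an orthogonal basis of $C(\lambda)_K$, and*
$$G(\lambda)=\prod_{t\in T(\lambda)}\gamma_t .$$
4. *Each $\gamma_t$ is nonzero, and $F_t=f_{tt}/\gamma_t$ is a primitive idempotent. The algebra $A_K$ is split semisimple. Its primitive central idempotents are the $F_\lambda=\sum_{t\in T(\lambda)}F_t$, and its simple modules are the $C(\lambda)_K\cong F_sA_K$, where $s\in T(\lambda)$.*

Now let $R$ be local, with maximal ideal $\mathfrak m$ and residue field $k$. The *residue class* $[t]$ is the set of $s\in T$ whose content is congruent to $c_t$ modulo $\mathfrak m$. Join $\lambda$ to $\mu$ if some residue class meets both $T(\lambda)$ and $T(\mu)$. The connected components of the resulting graph on $\Lambda$ are the *linkage classes*.

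**Theorem B** (Mathas [M, Lemma 4.2, Theorem 4.5, Corollaries 4.6 and 4.7], for discrete valuation rings). *Let $R$ be a local domain and let the JM-elements be separating over $R$.*

1. *For each residue class $\alpha$, the idempotent $E_\alpha=\sum_{t\in\alpha}F_t$ lies in $\mathcal L\subseteq A$.*
2. *The elements $g_{st}=E_{[s]}a_{st}E_{[t]}$ form a cellular basis of $A$.*
3. *For a linkage class $\Gamma$, let $A^\Gamma$ be the span of the $g_{st}$ with shape in $\Gamma$. It is a cellular algebra with this basis, and $A=\bigoplus_\Gamma A^\Gamma$ as algebras. The identity of $A^\Gamma$ is the sum $E_\Gamma$ of the $E_\alpha$ with $\alpha\subseteq\bigcup_{\lambda\in\Gamma}T(\lambda)$. It acts on $C(\lambda)$ as $1$ if $\lambda\in\Gamma$, and as $0$ otherwise.*

*Parts 2 and 3 also hold for the images of these elements in $A_k$. In particular, cell modules in the same block of $A_k$ have linked shapes.*

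The images of $E_\alpha$ and $g_{st}$ in $A_k$ are exactly Mathas's $G_{\mathbb T}$ and $g^\lambda_{\mathsf{st}}$. As in [M], the summands need not be indecomposable.

## 2. Earlier proofs and what is new

The elements $F_t$ and $E_\alpha$ go back to Murphy's work on symmetric groups [Mu1, Mu2]. The reference proof in the generality above is that of [M], which later work such as [Li] and [HM] quotes. It has the following steps.

- Semisimplicity is deduced from Graham and Lehrer's theorems on simple modules and composition factors.
- The $f_{st}$ are shown to be eigenvectors using an auxiliary basis $F_s^Na_{st}F_t^N$, an iteration along chains in $T$, and the inversion of a transition matrix.
- Products are expanded in the original basis to see that $\gamma_t$ depends only on $t$. Semisimplicity gives $\gamma_t\ne0$.
- Only then are the $F_t$ shown to be idempotents and $\mathcal L_K$ shown to be maximal commutative.
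- Integrality of $E_\alpha$ is proved by Murphy's valuation estimate and a binomial expansion.

There are other routes to parts of the theory. Soriano's appendix to [M] constructs orthogonal idempotents for triangular operators that need not commute. It uses Cayley–Hamilton, lifting of idempotents and an orthogonalisation procedure, and it does not treat the bases or the determinants. Bowman, Enyang and Goodman [BEG, §3] derive the multiplication rule quickly from the bilinear form, as we do. They work in a tower of algebras assumed to be split semisimple over $K$, which supplies the idempotents in advance.

**What is new is the proof, and specifically Lemma 1.** It obtains the structure of $\mathcal L_K$, the last result of [M, §3], directly from the definitions by comparing one coefficient. Starting there, Theorems A and B need no auxiliary basis, nilpotency argument, lifting of idempotents or valuation. Semisimplicity becomes a consequence instead of an input. The whole proof is Sections 3–5.

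I claim no novelty for the two smaller ingredients, though both are proved here. Lemma 2 is a routine change of basis; compare [M, Lemma 3.3] and [GG, Lemma 2.3]. The vanishing product in formula (4) is, as I recall it, the device used for cyclotomic Hecke algebras in [HM, Lemma 4.5].

## 3. Two lemmas

Every $z=p(L_1,\dots,L_M)\in\mathcal L$ is $*$-invariant and acts triangularly on the cell modules. Its diagonal entries $z(t)=p(c_t)$ will be called its *values*. Taking values is an algebra homomorphism $\mathcal L\to R^T$. By (1), for $z,z'\in\mathcal L$,
$$z\,a_{st}\,z'=z(s)\,z'(t)\,a_{st}+\bigl(\text{terms }a_{uv}\text{ with }(u,v)\text{ strictly above }(s,t)\bigr).\tag{2}$$

**Lemma 1.** *Under the hypotheses of Theorem A, taking values is an isomorphism $\mathcal L_K\to K^T$, and $\mathcal L_K$ is its own centraliser in $A_K$.*

*Proof.* Separation gives $F_t(s)=\delta_{st}$. So the map is onto, and $\dim\mathcal L_K\ge|T|$.

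Let $Z\supseteq\mathcal L_K$ be the centraliser, and let $0\neq y=\sum y_{uv}a_{uv}\in Z$. Choose a minimal pair $(s,t)$ with $y_{st}\ne0$. By (2) and minimality, comparing the coefficients of $a_{st}$ in $L_iy=yL_i$ gives
$$c_s(i)\,y_{st}=c_t(i)\,y_{st}\qquad\text{for all }i.$$
Hence $s=t$. The linear map $Z\to K^T$, $y\mapsto(y_{tt})_{t\in T}$, is therefore injective. Thus
$$|T|\le\dim\mathcal L_K\le\dim Z\le|T|,$$
which proves both claims. ∎

**Lemma 2.** *Over any base ring, choose $e_t\in\mathcal L$ with $e_t(t)=1$ for each $t\in T$. Then the $b_{st}=e_sa_{st}e_t$ form a cellular basis of $A$ with the same ideals $A^{>\lambda}$, and the $b_t=a_te_t$ form bases of the cell modules. Both changes of basis are unitriangular. If $s,t,u,v$ have the same shape and $b_tx=\sum_wr_wb_w$, then*
$$b_{st}\,x\equiv\sum_wr_wb_{sw},\qquad b_{st}b_{uv}\equiv\langle b_t,b_u\rangle\,b_{sv}.\tag{3}$$

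*Proof.* Unitriangularity follows from $e_t(t)=1$ and (2). So we have bases, and the $b_{st}$ of shape greater than $\lambda$ span $A^{>\lambda}$. Since $e_t^*=e_t$, we have $b_{st}^*=b_{ts}$. By (1), $b_{st}\equiv[b_s,b_t]$, and applying (1) again gives (3). The first congruence in (3) is (C2). ∎

## 4. Proof of Theorem A

By Lemma 1, $F_t$ corresponds to the indicator function of $t$, and $L_i$ corresponds to the function $t\mapsto c_t(i)$. Together with the statement about the centraliser, this is part 1.

Apply Lemma 2 over $K$ with $e_t=F_t$. The $f_{st}$ form a cellular basis, and by part 1,
$$F_sf_{uv}=\delta_{su}f_{uv},\qquad f_{uv}F_t=\delta_{vt}f_{uv}.$$
For $s\in T(\lambda)$, the right ideal $F_sA_K$ therefore has basis $\{f_{st}:t\in T(\lambda)\}$, so it meets $A_K^{>\lambda}$ in zero. Both sides of each congruence in (3) lie in $F_sA_K$. Hence **the congruences (3) are equalities**.

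The first equality says that $f_t\mapsto f_{st}$ is an isomorphism $C(\lambda)_K\to F_sA_K$. The second says that, within one shape,
$$f_{st}f_{uv}=\langle f_t,f_u\rangle f_{sv}.$$
If $t\ne u$, of any shapes, then $F_tF_u=0$ and so $f_{st}f_{uv}=0$. This proves part 2 and shows that the $f_t$ are orthogonal. A unitriangular change of basis preserves the Gram determinant, so part 3 follows.

Finally, $F_t\in F_tA_KF_t=Kf_{tt}$, say $F_t=\beta f_{tt}$. Then
$$f_{tt}=F_tf_{tt}=\beta\gamma_tf_{tt},$$
so $\beta\gamma_t=1$. By part 2, the basis elements $f_{st}/\gamma_t$ multiply as matrix units. They identify $A_K$ with $\prod_\lambda\operatorname{Mat}_{|T(\lambda)|}(K)$. Under this identification $F_t$ is a diagonal matrix unit, $F_\lambda$ is the identity of one factor, and $F_sA_K$ is one row of that factor. This proves part 4. ∎

## 5. Proof of Theorem B

Fix a residue class $\alpha$. For each $t\in\alpha$ and $u\notin\alpha$, choose $i=i(t,u)$ with $c_t(i)-c_u(i)\notin\mathfrak m$. This difference is a unit of $R$. We claim that
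$$E_\alpha=1-\prod_{t\in\alpha}\Biggl(1-\prod_{u\notin\alpha}\frac{L_{i}-c_u(i)}{c_t(i)-c_u(i)}\Biggr),\qquad i=i(t,u).\tag{4}$$

By Lemma 1 it is enough to compare values at each $s\in T$.

- If $s\in\alpha$, the inner product for $t=s$ has value $1$. So the right side has value $1$.
- If $s\notin\alpha$, every inner product has value $0$, because of its factor $u=s$. So the right side has value $0$.

This proves (4). Its right side lies in $\mathcal L$, which gives part 1.

Part 2 is Lemma 2 with $e_t=E_{[t]}$.

For part 3, note that $\bigcup_{\lambda\in\Gamma}T(\lambda)$ is a union of residue classes. The $E_\Gamma$ are thus orthogonal idempotents with sum $1$. For $s,t\in T(\lambda)$, orthogonality of the $E_\alpha$ gives
$$E_\Gamma\,g_{st}=g_{st}\,E_\Gamma=\begin{cases}g_{st}&\text{if }\lambda\in\Gamma,\\0&\text{otherwise.}\end{cases}$$
So $E_\Gamma$ is central, $A^\Gamma=AE_\Gamma$, and $A=\bigoplus_\Gamma A^\Gamma$.

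The involution preserves $A^\Gamma$. Multiplying (C2) for the basis $\{g_{st}\}$ by $E_\Gamma$ deletes all terms with shape outside $\Gamma$, so $A^\Gamma$ is cellular with the stated basis. The action of $E_\Gamma$ on $C(\lambda)$ is read off from the basis $\{a_tE_{[t]}\}$.

Parts 2 and 3 are preserved by tensoring with $k$. ∎

## 6. Weaker hypotheses

This section is not needed for Theorems A and B. It shows that nothing is lost by our formulation of separation.

Definition 2.8 of [M] asks for $c_s\ne c_t$ only when $s\rhd t$. Call this *weak separation*. The proof of [M, Proposition 3.4] uses $c_s\ne c_t$ for all $s\ne t$, and Goodman and Graber [GG, §3] adopt that as the definition. It is necessary for the orthogonality of the $F_t$, since $c_s=c_t$ forces $F_s=F_t\neq0$. The multiplication rule can also fail without it.

**Example.** Take $A=\operatorname{Mat}_2(\mathbb Q)$, row vectors $w_1=(1,0)$ and $w_2=(1,1)$, and the cellular basis $a_{st}=w_s^{\top}w_t$ with a single shape. Let $1$ and $2$ be incomparable, and let $L_1=0$ be the only JM-element. Weak separation holds vacuously. But $F_1=F_2=1$ and $f_{11}f_{22}=a_{12}\ne0$.

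The next two propositions say what remains true. The first uses the classical lifting of idempotents, as Soriano does.

**Proposition C.** *Let $R$ be any local ring, and assume no separation. There are orthogonal idempotents $E_\alpha\in\mathcal L$ with sum $1$ whose values are the indicator functions of the residue classes. Parts 2 and 3 of Theorem B hold for them.*

*Proof.* By (2), an element of $\mathcal L$ whose values all vanish is nilpotent. Let $x$ be the right side of (4). Its values are the indicator function of $\alpha$, so $x^n(1-x)^n=0$ for some $n\ge1$.

Put $E_\alpha=1-(1-x^n)^n$, which has the same values as $x$. It is divisible by $x^n$, and $1-E_\alpha$ is divisible by $(1-x)^n$. Hence $E_\alpha$ is idempotent. The products $E_\alpha E_{\alpha'}$ for $\alpha\ne\alpha'$ are nilpotent idempotents, so they vanish. The same then applies to $1-\sum_\alpha E_\alpha$. The proofs of parts 2 and 3 in Section 5 used only these properties. ∎

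**Proposition D.** *Let $R$ be a domain and assume weak separation. Then the $f_{st}$ form a cellular basis of $A_K$. Products of basis elements of different shapes vanish, and within one shape*
$$f_{st}f_{uv}=\langle f_t,f_u\rangle f_{sv}.$$
*Moreover, $\langle f_t,f_u\rangle=0$ unless $c_t=c_u$, and $G(\lambda)=\det(\langle f_t,f_u\rangle)\ne0$.*

*Proof.* Apply Proposition C over $K$, where $[t]=\{s:c_s=c_t\}$. Let $U_s$ be the span of the $a_{uv}$ with $u\rhd s$. By unitriangularity it is also spanned by the $g_{uv}$ with $u\rhd s$. Weak separation therefore gives $E_{[s]}U_s=0$.

If all values of $z\in\mathcal L_K$ vanish, then $za_{st}\in U_s$ by (1). So $zg_{st}=E_{[s]}za_{st}E_{[t]}=0$ for every pair, and $z=0$. Since $F_t$ and $E_{[t]}$ have the same values, they are equal, and $f_{st}=g_{st}$.

For $s\in T(\lambda)$ we have $A_K^{>\lambda}\subseteq U_s$. Thus $F_sA_K^{>\lambda}=0$, and applying $*$ gives $A_K^{>\lambda}F_s=0$. Multiplying (3) on the left by $F_s$ gives the product rule within one shape.

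For shapes $\lambda\ne\mu$, the product $f_{st}f_{uv}$ involves only shapes that are at least $\lambda$ and at least $\mu$. It therefore lies in $A_K^{>\lambda}+A_K^{>\mu}$. The map $y\mapsto F_syF_v$ both fixes it and kills it, so it is zero.

If $c_t\ne c_u$, then $F_tF_u=0$, so $\langle f_t,f_u\rangle=0$. Finally, write $1=\sum r_{uv}f_{uv}$. The equations $f_{st}\cdot1=f_{st}$ say that $(r_{uv})_{u,v\in T(\lambda)}$ is inverse to the matrix $(\langle f_t,f_u\rangle)$. The latter has determinant $G(\lambda)$ by unitriangularity. ∎

So under weak separation, parts 2 and 3 of Theorem A hold exactly when the $f_t$ of each shape are orthogonal. This is the case, for instance, when contents are distinct within each shape.

**Two side statements of [M].** We have omitted the following assertions because they are false as written. Neither is needed for the theorems.

- Theorem 3.12 also asserts that $\langle a_s,f_t\rangle=\delta_{st}\gamma_t$. This follows from Theorem A unless $t\rhd s$, because $a_s\in f_s+\sum_{v\rhd s}Kf_v$. It can fail when $t\rhd s$: in the example above, taking instead $1\rhd2$ and $L_1=\operatorname{diag}(1,0)$ gives $\langle a_2,f_1\rangle=1$.
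- Proposition 4.4(a,b) and Corollary 4.8 assert that the $L_i$ act diagonalisably on $A_k$. This fails for the transposition in $\mathbb F_2\mathfrak S_2$, with $R=\mathbb Z_{(2)}$.

## References

[BEG] C. Bowman, J. Enyang and F. Goodman, *Diagram algebras, dominance triangularity, and skew cell modules*, arXiv:1610.09010.

[GG] F. M. Goodman and J. Graber, *On cellular algebras with Jucys Murphy elements*, J. Algebra 330 (2011), 147–176; arXiv:0907.3459.

[GL] J. J. Graham and G. I. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996), 1–34.

[HM] J. Hu and A. Mathas, *Seminormal forms and cyclotomic quiver Hecke algebras of type A*, Math. Ann. 364 (2016), 1189–1254; arXiv:1304.0906.

[Li] Y. Li, *Jucys–Murphy elements and centers of cellular algebras*, arXiv:0911.3529.

[M] A. Mathas, *Seminormal forms and Gram determinants for cellular algebras*, with an appendix by M. Soriano, J. reine angew. Math. 619 (2008), 141–173. Numbering and wording refer to arXiv:math/0604108.

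[Mu1] G. E. Murphy, *A new construction of Young's seminormal representation of the symmetric groups*, J. Algebra 69 (1981), 287–297.

[Mu2] G. E. Murphy, *The idempotents of the symmetric group and Nakayama's conjecture*, J. Algebra 81 (1983), 258–265.
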